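# Deterministic Constant-Round Correlation Clustering in Massively Parallel Computation

Claude

*Autonomous unpublished manuscript*

## Abstract

Starting with Cohen-Addad et al. [ICML'21], several works have approximated correlation clustering in a constant number of rounds of low-space MPC. They all use random samples to locate the dense parts of the graph. Computing the sampled quantities exactly gives a deterministic algorithm, but its approximation ratio is a large constant and its global space can exceed the input size by a factor of the maximum degree $\Delta$.

We give a deterministic $(2+\varepsilon)$-approximation that runs in $O(1)$ rounds with $\tilde O((n+m)\Delta^\gamma)$ global space and total computation, for arbitrarily small constants $\varepsilon,\gamma>0$.

The difficulty is that the sample has to hit clusters that the algorithm does not know, so even testing a sample is expensive. We thin out the vertices in constantly many stages. The error of each stage is bounded by a sparse quadratic form, which can be evaluated on every seed of a small hash family.

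## 1 Introduction

Grouping items according to pairwise similarity is a basic step in deduplication, community detection and many other tasks whose inputs do not fit on one computer. The Massively Parallel Computation (MPC) model is the standard setting for studying such tasks.

**MPC Model:** An input graph $G=(V,E)$ with $V=[n]$ and $m$ edges is spread over machines that work in synchronous rounds. In the *low-space* regime, a machine can store, send and receive $O(n^\delta)$ words per round, for a constant $0<\delta<1$. Besides the number of rounds, we measure the *global space* and the *total computation*, both summed over all machines.

**Correlation Clustering:** Bansal, Blum and Chawla [BBC04] proposed the following objective, in which edges join similar items and non-edges join dissimilar ones.

**Definition 1.1 (Correlation Clustering).** A *clustering* is a partition of $V$. Its *cost* is the number of edges between different clusters plus the number of non-edges inside clusters. The goal is to find a clustering whose cost is close to the minimum, denoted $\mathrm{OPT}$.

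Cohen-Addad et al. [CLM+21] obtained a constant approximation in $O(1)$ rounds of low-space MPC. The ratio achievable in $O(1)$ rounds then fell to $3+\varepsilon$ [BCMT22], below $2$ [CLP+24], and to $1.485+\varepsilon$ [CCL+25].

**Deterministic Algorithms and Derandomization:** All these algorithms are randomized. In contrast, connectivity can be solved deterministically with essentially the resources of the randomized algorithms [CC22, FGG22]. It is natural to ask whether correlation clustering has a deterministic constant-round approximation whose space is close to the input size. To our knowledge, this was open for every constant ratio.

### 1.1 Our Contribution

We answer this question with ratio $2+\varepsilon$.

**Theorem 1.2 (Deterministic Correlation Clustering).** For all constants $\varepsilon,\gamma,\delta\in(0,1)$, a clustering of cost at most $(2+\varepsilon)\mathrm{OPT}$ can be computed deterministically in $O(1)$ MPC rounds, with $O(n^\delta)$ local space and $\tilde O((n+m)\Delta^\gamma)$ global space and total computation.

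The theorem does not match the randomized algorithms in every parameter. They avoid the factor $\Delta^\gamma$, and the best of them have ratio below $2$. We leave both gaps open.

### 1.2 Randomized Clustering Algorithms in a Nutshell

**Almost-Cliques:** For a constant approximation, it suffices to recover the optimal clusters that are nearly isolated cliques and to leave the other vertices alone [BBC04, CLM+21, AW22]. Members of such a cluster have almost equal neighborhoods, which a small random sample detects.

**Local Search:** A local move removes a set of vertices from their clusters and makes it a new cluster. A clustering that no move improves is a $2$-approximation [CLP+24]. To find a good move, one samples a few vertices, hopes that they represent an optimal cluster, and reconstructs that cluster from their neighborhoods.

### 1.3 Deterministic Clustering: Comparison with the State of the Art

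The algorithm of [CLM+21] becomes deterministic if the neighborhoods of adjacent vertices are compared exactly. This takes $O(m\Delta)$ global space and keeps its large ratio. We improve both parameters. We follow the two steps above and replace their randomness as follows.

**Hitting Unknown Clusters:** Deterministic hitting set algorithms in MPC [CC22, FGG22, CDMV26] are given the sets to hit. Our sets are the unknown optimal clusters. We instead sample columns of an adjacency matrix $M$ so as to approximate $MM^\top$, as Drineas, Kannan and Mahoney [DKM06] do at random. Such a sample represents almost every member of any family of disjoint dense sets. The product $MM^\top$ is too large to compute, so we use merge-and-reduce, a method from the deterministic construction of geometric samples [Mat95]. Each stage only examines pairs of columns within small groups.

**Finding Local Moves:** Around each sampled vertex we build a region whose size is proportional to its degree. Finding a good move inside a region is a dense quadratic problem. We solve it by a weak regularity argument in the style of Frieze and Kannan [FK99]. Almost pairwise independence then suffices to perform many moves at once.

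### 1.4 Further Related Work

Correlation clustering is APX-hard [CGW05]. The Pivot algorithm of Ailon, Charikar and Newman [ACN08] has expected ratio $3$, and van Zuylen and Williamson [vZW09] derandomized it sequentially. García-Soriano and Schohn [GS26] recently obtained ratio $1.387$ in polynomial time. For dense graphs, Fox, Lovász and Zhao [FLZ19] compute weak regularity partitions deterministically in quadratic sequential time.

## 2 Preliminaries

Let $N[v]$ be the closed neighborhood of $v$, let $d(v)=|N[v]|$, and from now on let $\Delta=\max_v d(v)$. The *volume* of a set is $\mathrm{vol}(X)=\sum_{v\in X}d(v)$. For a clustering $\mathcal C$, write $\mathcal C(v)$ for the cluster of $v$ and
$$\mathrm{dis}_{\mathcal C}(v)=|N[v]\,\triangle\,\mathcal C(v)|.$$
These numbers sum to $2\,\mathrm{cost}(\mathcal C)$.

Let $\rho$ be the least power of two that is at least $\max\{\Delta^{\gamma/21},\log n\}$. A computation is *efficient* if it is deterministic and takes $O(1)$ rounds, $O(n^\delta)$ local space, and $\tilde O((n+m)\rho^{21})$ global space and total computation. These bounds imply those of Theorem 1.2.

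Hidden constants may depend on $\varepsilon,\gamma,\delta$. We assume that $n$, and hence $\rho$, exceeds a sufficiently large constant.

### 2.1 Primitives in Low-Space MPC

**Lemma 2.1 ([GSZ11]).** Sorting and prefix sums on $T\le\mathrm{poly}(n)$ tuples take $O(1)$ deterministic rounds with $O(n^\delta)$ local space, $O(T)$ global space and $\tilde O(T)$ total computation.

This lets us aggregate or broadcast values among tuples with the same key. We can also list all pairs of tuples with the same key, in space proportional to the input and output. Indeed, prefix sums allocate the output positions, and each position computes the ranks of its two tuples and fetches them by sorting.

All our algorithms consist of constantly many such operations. Their total computation is therefore within a polylogarithmic factor of their global space, and we only account for the latter. Independent instances run side by side, with an instance number added to each key.

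### 2.2 Derandomization with Short Seeds

We use a technique of Fischer, Giliberti and Grunau [FGG22]: replace identifiers by short names, apply a pairwise independent function to the names, and try every seed. The names are evaluations of polynomials, as in Linial's coloring [Lin92]. We allow them to collide with small probability.

Let $q=\rho^5$. For a key $0\le x<n^2$, let $f_x$ be the polynomial over $\mathbb F_q$ whose coefficients are the binary digits of $x$. Let $\mathcal H$ consist of the $\rho^{15}$ functions
$$h(x)=r_1f_x(r_0)+r_2,\qquad r_0,r_1,r_2\in\mathbb F_q .$$
Fix an order on $\mathbb F_q$. For a power of two $p_x\in[1/q,1]$, we say that $h$ *selects $x$ at rate $p_x$* if $h(x)$ is among the first $p_xq$ elements. Splitting $\mathbb F_q$ into $\rho$ equal classes also turns $h$ into a coloring with $\rho$ colors.

**Lemma 2.2.** Let $h\in\mathcal H$ be uniform and let $x\ne y$. Then $x$ is selected with probability $p_x$, and
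$$\Pr[x\text{ and }y\text{ are selected}]\le p_xp_y+2\rho^{-4}\min\{p_x,p_y\}.$$
This is at most $2p_xp_y$ if both rates are at least $2\rho^{-4}$. Moreover, $x$ and $y$ receive the same color with probability at most $2/\rho$.

*Proof.* The polynomial $f_x-f_y$ is nonzero and has degree at most $2\log n$. It vanishes at $r_0$ with probability at most $2\rho^{-4}$. Conditioned on any $r_0$, both $h(x)$ and $h(y)$ are uniform, and they are independent if $f_x(r_0)\neq f_y(r_0)$. ∎

## 3 Deterministic Column Sampling

For a matrix $M$, let $M_z$ be column $z$ and let $M_Z$ be the submatrix with columns $Z$. We write $\|\cdot\|_F$ for the Frobenius norm.

**Theorem 3.1.** Let $M$ have $\nu$ columns, entries in $[-1,1]$, and at most $b$ nonzero entries in each row and column, where $1\le b=O(\Delta)$. Let $S$ be the $0/1$ matrix marking its nonzero entries. In $O(1)$ rounds and $\tilde O(\nu b\rho^{18})$ global space, one can deterministically find a set $Z$ of columns and a power of two $w$ such that
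$$b/\rho^3\le w\le\max\{1,b/\rho^2\},\qquad w|Z|=O(\nu),$$
and
$$\|MM^\top-wM_ZM_Z^\top\|_F^2+b\,\|S\mathbf 1-wS\mathbf 1_Z\|^2=O(\nu b^3/\rho). \tag{1}$$

### 3.1 The Sampling Algorithm

Associate with column $z$ the vector $\phi(z)=(M_zM_z^\top,\sqrt b\,S_z)$. The left side of (1) is $\|\sum_z\phi(z)-w\sum_{z\in Z}\phi(z)\|^2$. Let $\mathrm{com}(z,z')\le b$ count the rows in which both columns are nonzero. Then
$$0\le\langle\phi(z),\phi(z')\rangle=\langle M_z,M_{z'}\rangle^2+b\cdot\mathrm{com}(z,z')\le2b\cdot\mathrm{com}(z,z'). \tag{2}$$

We start with all columns and $w=1$. While $w<b/\rho^3$, we run a stage that thins out $Z$ and multiplies $w$ by $\rho$. There are $O(1)$ stages, and the final $w$ lies in the stated range. It thus suffices to show that a stage preserves (1) and $w|Z|=O(\nu)$, with larger constants.

**Grouping the Columns:** Since $\|S\mathbf 1\|^2\le\nu b^2$, invariant (1) gives
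$$\sum_{z,z'\in Z}\mathrm{com}(z,z')=\|S\mathbf 1_Z\|^2=O(\nu b^2/w^2).$$
For a partition of $Z$ into groups, let $P$ be the sum of $\mathrm{com}(z,z')$ over ordered pairs $z\neq z'$ in the same group. By Lemma 2.2, refining the partition by the colors of a suitable $h\in\mathcal H$ multiplies $P$ by at most $2/\rho$.

Let $B$ be the largest power of $\rho$ with $B\le b/(w\rho^2)$. Starting from one group, we refine $\log_\rho B=O(1)$ times. This gives at most $B$ groups with
$$P=O\!\left(\frac{\nu b^2}{w^2B}\right)=O(\nu b\rho^3/w).$$

**Pairwise Analysis:** Select a subset $Z'\subseteq Z$ at rate $1/\rho$ with a uniform $h\in\mathcal H$. Put $\sigma_z=\rho\cdot\mathbf 1[z\in Z']-1$. Lemma 2.2 gives $\mathbb E[\sigma_z^2]\le\rho$ and $\mathbb E[\sigma_z\sigma_{z'}]\le2\rho^{-3}$ for $z\ne z'$. Define
$$\Psi(h)=\sum_{\text{groups }J}\Big\|\sum_{z\in J}\sigma_z\phi(z)\Big\|^2 .$$
By (2),
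$$\mathbb E[\Psi]\le2\rho b^2|Z|+4\rho^{-3}bP=O(\rho\nu b^2/w).$$
By Markov's inequality, some $h$ satisfies both $\Psi(h)\le3\mathbb E[\Psi]$ and $|Z'|\le3|Z|/\rho$.

Replacing $(Z,w)$ by $(Z',\rho w)$ changes the weighted sum of the $\phi(z)$ by $w\sum_{z\in Z}\sigma_z\phi(z)$. By Cauchy–Schwarz over the groups, this vector has squared norm at most $w^2B\,\Psi(h)=O(\nu b^3/\rho)$. The triangle inequality restores (1).

**MPC Algorithm:** To compute $P$, count the nonzero entries $L_{v,J}$ of each row $v$ in each group $J$ and sum $L_{v,J}(L_{v,J}-1)$. This takes $O(\nu b)$ space per hash function, so every refinement can try all of $\mathcal H$.

Once the groups are fixed, we list the triples $(v,z,z')$ in which $z,z'$ belong to one group and are both nonzero in row $v$. There are $O(\nu b\rho^3)$ triples, and they determine all nonzero coefficients of $\Psi$. We evaluate $\Psi$ for every $h$ and take the minimizer among those with $|Z'|\le3|Z|/\rho$. This proves Theorem 3.1. ∎

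### 3.2 Representing Unknown Sets

Suppose that $M$ is a $0/1$ matrix. For a set $K$ of rows, let $a_z(K)$ be the number of ones of column $z$ in these rows. We call $K$ *$\zeta$-represented* if
$$\Big|\sum_z a_z(K)^2-w\sum_{z\in Z}a_z(K)^2\Big|\le\zeta b^3
\quad\text{and}\quad
\Big|\sum_z a_z(K)-w\sum_{z\in Z}a_z(K)\Big|\le\zeta b^2 .$$

**Lemma 3.2.** Let $\zeta>0$ be constant. In any family of disjoint row sets of size at most $b$, all but $O(\nu/(\rho b))$ sets are $\zeta$-represented.

*Proof.* The first difference is the sum over $K\times K$ of the error matrix in (1). The second is the sum over $K$ of the error vector. By Cauchy–Schwarz, a set violating either condition contributes at least $\zeta^2b^4$ to the left side of (1). Different sets use disjoint entries. ∎

### 3.3 Maximizing Dense Quadratic Functions

**Lemma 3.3.** Let $\zeta>0$ be constant and $1\le r=O(\Delta)$. Let $M$ be a symmetric matrix with at most $r$ rows, zero diagonal and entries in $\{0,\pm\frac12,\pm1\}$. Let $\ell$ have entries in $[0,r]$. One can deterministically find a $0/1$ vector maximizing $Q(x)=x^\top Mx-\ell^\top x$ up to an additive $\zeta r^2$, in $O(1)$ rounds and $\tilde O(r^2\rho^{18})$ global space.

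*Proof.* Apply Theorem 3.1 with $b=r$. We get $|Z|=O(\rho^3)$ and $\|M^2-wM_ZM_Z^\top\|_F^2=O(r^4/\rho)$.

We first reduce the sample to constant size. Let $t$ be a large constant. If $|Z|\le2t$, put $T=Z$ and $p=1$. Otherwise select $T\subseteq Z$ at a rate $p\in[t/|Z|,2t/|Z|]$. By Lemma 2.2,
$$\mathbb E\,\big\|wM_ZM_Z^\top-\tfrac wpM_TM_T^\top\big\|_F^2\le\frac{w^2}{p}\big(|Z|+2\rho^{-4}|Z|^2\big)r^2=O(r^4/t).$$
Put $\xi=\zeta/4$. For sufficiently large $t$ and $n$, some $h\in\mathcal H$ therefore gives
$$|T|\le6t\quad\text{and}\quad\big\|M^2-\tfrac wpM_TM_T^\top\big\|_F\le\xi^2r^2. \tag{3}$$

For every $h$ with $|T|\le6t$, partition the rows into $O(1)$ parts with the following properties:

- Rows in one part agree on the columns in $T$.
- Their entries of $\ell$ differ by at most $\xi r$.
- Each part is a singleton or has at most $\xi r$ elements.

Evaluate $Q$ on every union of parts, and output the best vector found over all $h$. This takes $O(r^2\rho^{15})$ space.

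For correctness, fix an $h$ satisfying (3). Let $\Pi$ be the orthogonal projection that averages over each part. Since $(I-\Pi)M_T=0$, the operator norm satisfies
$$\|M(I-\Pi)\|^2=\big\|(I-\Pi)\big(M^2-\tfrac wpM_TM_T^\top\big)(I-\Pi)\big\|\le\xi^2r^2 .$$
Let $x$ be optimal and $y=\Pi x$. Then
$$|x^\top Mx-y^\top My|=|(x+y)^\top M(I-\Pi)x|\le2\xi r^2,$$
and $|\ell^\top(x-y)|=|(\ell-\Pi\ell)^\top x|\le\xi r^2$.

Finally, include each part independently with probability equal to its value in $y$. The expected value of $Q$ differs from $Q(y)$ only through pairs of distinct rows in one part, hence by at most $\xi r^2$. So some union of parts has value at least $Q(x)-4\xi r^2$. ∎

## 4 Constant Approximation of Correlation Clustering

The local search needs a starting point, which this section provides.

**Theorem 4.1.** A clustering of cost $O(\mathrm{OPT})$ can be computed efficiently.

**Preprocessing:** We output and remove every connected component that is a clique. To find them, cluster the vertices by $\min N[v]$ and take the clusters in which no vertex has a disagreement.

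Fix an optimal clustering $\mathcal O$ of the remaining graph. Each of its clusters has a vertex with a disagreement, so there are at most $2\,\mathrm{OPT}$ clusters. Also, $|K|\le\Delta+\mathrm{dis}_{\mathcal O}(v)$ for $v\in K\in\mathcal O$. Hence
$$\mathrm{vol}(V)=O(\Delta^2\,\mathrm{OPT}). \tag{4}$$

**Cores:** Let $\tau=10^{-3}$. A cluster $K\in\mathcal O$ is *clean* if at least $(1-\tau)|K|$ of its vertices satisfy $\mathrm{dis}_{\mathcal O}(v)\le\tau|K|$. In that case these vertices form its *core* $K^\circ$.

The vertices outside all cores have volume $O(\mathrm{OPT})$. To see this, note that $d(v)\le|K|+\mathrm{dis}_{\mathcal O}(v)$ for $v\in K$. For a non-core vertex of a clean cluster, this is $O(\mathrm{dis}_{\mathcal O}(v))$. In a cluster that is not clean, the disagreements sum to more than $\tau^2|K|^2$.

**Leaders:** Let $\mathrm{dist}(u,v)=|N[u]\triangle N[v]|$. A vertex $z$ is a *leader* if the set
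$$W_z=\{v\in N[z]:\mathrm{dist}(v,z)\le0.05\,d(z)\}$$
has at least $0.9\,d(z)$ elements. The *ball* of a leader $z$ is $\{v:\mathrm{dist}(v,z)\le0.1\,d(z)\}$.

**Lemma 4.2.** Let $K$ be clean.

1. The ball of a leader $z$ has at most $2d(z)$ vertices.
2. If a ball meets $K^\circ$, then it contains $K^\circ$ and meets no other core.
3. If $|N[z]\triangle K|\le0.02|K|$, then $z$ is a leader and its ball contains $K^\circ$.

*Proof.* For the first claim, every $v$ in the ball has $|N[v]\cap W_z|\ge0.8\,d(z)$, while $\mathrm{vol}(W_z)\le1.05\,d(z)^2$.

For the second, let $u\in K^\circ$ lie in the ball of $z$. Then $(1-\tau)|K|\le d(u)\le1.1\,d(z)$, so $|K|\le1.2\,d(z)$. Consequently
$$|N[z]\setminus K^\circ|\le0.1\,d(z)+2\tau|K|\le0.11\,d(z).$$
This can hold for only one core. It also shows that $W_z$ meets $K^\circ$. Any two vertices of $K^\circ$ are at distance at most $2\tau|K|\le0.05\,d(z)$, so the ball contains $K^\circ$.

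For the third, every vertex of $K^\circ$ is within distance $(0.02+\tau)|K|\le0.05\,d(z)$ of $z$. At least $(0.98-\tau)|K|\ge0.9\,d(z)$ of these vertices lie in $N[z]$. ∎

**Finding Leaders:** We collect leaders in iterations. Let $U$ be the set of vertices in no ball collected so far. For every scale $s=(1+\tau)^i\le2\Delta$, $i\ge0$, form a $0/1$ matrix as follows:

- Its rows are the vertices $v$ with $(1-\tau)s\le d(v)\le(1+3\tau)s$.
- Its $\nu_s$ columns are those of these vertices that lie in $U$.
- Entry $(v,z)$ is one if $v\in N[z]$.

Apply Theorem 3.1 with $b=2s$, and collect every sampled vertex that is a leader. Each vertex occurs at $O(1)$ scales, so $\sum_s\nu_ss=O(\mathrm{vol}(U))$.

**Lemma 4.3.** After one iteration, the uncovered set has volume $O(\mathrm{vol}(U)/\rho+\mathrm{OPT})$.

*Proof.* By Lemma 4.2, a core meeting $U$ is contained in $U$. Consider such a core $K^\circ$. Put $k=|K|$ and take the scale with $s\le k<(1+\tau)s$. All vertices of $K^\circ$ are both rows and columns at this scale.

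Write $a_z=|N[z]\cap K^\circ|$. Each $z\in K^\circ$ has $a_z\ge(1-2\tau)k$. Thus
$$\sum_za_z^2\ge(1-5\tau)k^3\quad\text{and}\quad\sum_za_z\le\mathrm{vol}(K^\circ)\le(1+\tau)k^2 .$$
If $K^\circ$ is $(\tau/8)$-represented, some sampled $z$ has
$$a_z\ge\frac{(1-6\tau)k^3}{(1+2\tau)k^2}\ge(1-8\tau)k .$$
Then $|N[z]\triangle K|\le d(z)+k-2a_z\le19\tau k$, and Lemma 4.2 shows that $K^\circ$ becomes covered.

By Lemma 3.2, only $O(\nu_s/(\rho s))$ cores of scale $s$ remain uncovered. Each has volume $O(s^2)$. Summing over the scales and adding the non-core vertices proves the claim. ∎

By (4) and the choice of $\rho$, we have $\mathrm{vol}(U)=O(\mathrm{OPT})$ after $O(1)$ iterations.

**The Clustering:** Each covered vertex joins the collected leader of smallest identifier whose ball contains it. Uncovered vertices become singletons.

By Lemma 4.2, two vertices of covered cores end up together exactly when they are together in $\mathcal O$. Such pairs therefore cost at most $\mathrm{OPT}$. The other vertices have total volume $O(\mathrm{OPT})$. Each such vertex $v$ has at most $4d(v)$ disagreements, since any ball containing it has at most $2d(v)/0.9$ vertices. The total cost is $O(\mathrm{OPT})$.

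**MPC Algorithm:** For a sampled vertex $z$, copy the neighborhoods of all $u\in N[z]$ with $d(u)\le2d(z)$. These lists determine $W_z$. If $z$ is a leader, every member of its ball occurs in at least $0.8\,d(z)$ of the lists and has degree at most $2d(z)$. There are $O(d(z))$ such candidates, and we compare their neighborhoods with $N[z]$ directly.

This takes $O(s^2)$ space per sampled vertex of scale $s$. There are $O(\nu_s\rho^3/s)$ of them, so all tests together use $O((n+m)\rho^3)$ space. This proves Theorem 4.1. ∎

## 5 Local Search Algorithm

**Theorem 5.1.** There are a constant $\alpha>0$ and an efficient algorithm that, given a clustering $\mathcal C$ of cost $c$, returns a clustering of cost at most $c$. If $c>(2+\varepsilon)\mathrm{OPT}$, the returned cost is at most $(1-\alpha)c$.

The algorithm tries moving single vertices (Section 5.2) and moving sets (Sections 5.4 and 5.5). It returns the best clustering seen, including $\mathcal C$. For the analysis, assume $c>(2+\varepsilon)\mathrm{OPT}$. Put $\lambda=\varepsilon/1000$.

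### 5.1 The Gain of a Move

In this section, $\mathcal O$ denotes a clustering that minimizes the number of cut edges plus $1+\varepsilon/4$ times the number of non-edges inside clusters. Then $\mathrm{cost}(\mathcal O)\le(1+\varepsilon/4)\mathrm{OPT}$. Making a vertex a singleton does not improve this objective, so
$$|N[v]\cap K|\ge\left(\tfrac12+\tfrac\varepsilon{24}\right)|K|\qquad\text{for all }v\in K\in\mathcal O. \tag{5}$$
For $K\in\mathcal O$, define $D(K)=\sum_{v\in K}(\mathrm{dis}_{\mathcal C}(v)+\mathrm{dis}_{\mathcal O}(v))$. Note that $\sum_KD(K)\le4c$.

Let $\chi(u,v)$ be $1$ for an edge and $-1$ for a non-edge. The cost of a clustering is $m$ minus the sum of $\chi$ over the pairs that it keeps together. Put $\psi(v)=\sum_{u\in\mathcal C(v)\setminus\{v\}}\chi(u,v)$. Making $X$ a new cluster lowers the cost by
$$\mathrm{gain}(X)=\sum_{\{u,v\}\subseteq X}\chi(u,v)\big(1+\mathbf 1[\mathcal C(u)=\mathcal C(v)]\big)-\sum_{v\in X}\psi(v). \tag{6}$$

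The next inequality underlies the local search of [CLP+24]. Summing (6) over $K\in\mathcal O$ gives $c-\mathrm{cost}(\mathcal O)$ minus the sum of $\chi$ over pairs that are together in $\mathcal C$ and apart in $\mathcal O$. The positive terms of that sum are edges cut by $\mathcal O$. Hence
$$\sum_{K\in\mathcal O}\mathrm{gain}(K)\ge c-2\,\mathrm{cost}(\mathcal O)\ge\varepsilon c/6 . \tag{7}$$

Split $\psi=\psi^+-\psi^-$ into its positive and negative parts. Let $g(X)$ be expression (6) with $\psi^+$ in place of $\psi$, so that $g(X)=\mathrm{gain}(X)-\sum_{v\in X}\psi^-(v)$. We use three immediate properties:

- $g(X)\le|X|^2$.
- Deleting a vertex from $X$ lowers $g(X)$ by at most $2|X|$.
- $g(X)\le\mathrm{gain}(X)\le\sum_{v\in X}\mathrm{dis}_{\mathcal C}(v)$.

### 5.2 Moving Single Vertices

A vertex $v$ is always allowed to become a singleton. It is allowed to move to another cluster $A\in\mathcal C$ if it has at least $|A|/3$ neighbors $u\in A$ with $d(u)\le2|A|$. By counting edges, at most $6|A|$ vertices are allowed to move to $A$.

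Let $\pi(v)$ be the largest gain of an allowed move of $v$, or zero if no such move gains. Then $\pi(v)\ge\psi^-(v)$. Put $\Gamma=\sum_v\pi(v)$.

**Lemma 5.2.** If $\Gamma\ge\lambda^2c$, the cost can efficiently be lowered by $\Omega(c)$.

*Proof.* Call $v$ a *mover* if $\pi(v)>0$, and fix its best move, from $A$ to $A'$. Here $A'=\emptyset$ if it becomes a singleton. The move lowers the number of disagreements at $v$, so
$$|A|+|A'|-1=|A\triangle(A'\cup\{v\})|<2\,\mathrm{dis}_{\mathcal C}(v).$$
A cluster $A$ is the source or target of at most $7|A|$ movers. So the number of pairs of movers that share a cluster is at most $\frac12\cdot7\sum_v2\,\mathrm{dis}_{\mathcal C}(v)=14c$. When moves are made simultaneously, their gains add up, except for an error of at most $2$ for each such pair.

Select the movers at a rate $\theta\in[\lambda^2/224,\lambda^2/112]$. By Lemma 2.2, the expected gain is at least $\theta\Gamma-56\theta^2c\ge\theta\lambda^2c/2$. The best moves are found by counting neighbors per cluster. We evaluate the resulting clustering for every $h\in\mathcal H$ and keep the best. ∎

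From now on, assume $\Gamma<\lambda^2c$.

### 5.3 Useful Clusters

For $K\in\mathcal O$, let $K'=\{v\in K:d(v)\le|K|/\lambda^2\}$. Call $K$ *useful* if
$$\lambda^2|K|^2<D(K)<|K|^2/\lambda\qquad\text{and}\qquad g(K')\ge\lambda^3|K|^2 .$$

**Lemma 5.3.** The useful clusters satisfy $\sum|K|^2\ge\varepsilon c/8$.

*Proof.* First consider a cluster with $D(K)\le\lambda^2|K|^2$. For $v\in K$ we have $|\mathcal C(v)\triangle K|\le\mathrm{dis}_{\mathcal C}(v)+\mathrm{dis}_{\mathcal O}(v)$. So some $A\in\mathcal C$ has
$$t:=|A\triangle K|\le D(K)/|K|\le\lambda^2|K|.$$
A vertex $u\in K$ with $d(u)>2|A|$ has $\mathrm{dis}_{\mathcal O}(u)\ge|K|/2$, so there are at most $2\lambda^2|K|$ such vertices. Together with (5), this shows that every vertex of $K\setminus A$ is allowed to move to $A$.

Perform these moves and make all vertices of $A\setminus K$ singletons. This gains at most $\sum_{v\in A\triangle K}\pi(v)+t^2$. The outcome differs from making $K$ a new cluster only on pairs inside $A\setminus K$. Since $t^2\le\lambda^2D(K)$, we obtain
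$$\mathrm{gain}(K)\le\sum_{v\in A\triangle K}\pi(v)+2\lambda^2D(K).$$
Most of $A$ lies in $K$, so different clusters $K$ have different clusters $A$. All these clusters together therefore contribute at most $2\Gamma+8\lambda^2c\le10\lambda^2c$ to (7).

For the other clusters, we change the sum in (7) in four steps.

1. Replace $\mathrm{gain}$ by $g$. This loses at most $\Gamma\le\lambda^2c$.
2. Discard the clusters with $D(K)\ge|K|^2/\lambda$. They have $g(K)\le\lambda D(K)$, so this loses at most $4\lambda c$.
3. Replace $K$ by $K'$. Each deleted vertex has $\mathrm{dis}_{\mathcal O}(v)\ge|K|/(2\lambda^2)$, so
$$|K\setminus K'|\le2\lambda^2D(K)/|K|\le2\lambda|K|. \tag{8}$$
This loses at most $4\lambda^2D(K)$ per cluster and $16\lambda^2c$ in total.
4. Discard the remaining clusters that are not useful. They have $g(K')<\lambda^3|K|^2<\lambda D(K)$, so this loses at most $4\lambda c$.

The useful clusters thus have $\sum|K|^2\ge\sum g(K')\ge\varepsilon c/6-35\lambda c\ge\varepsilon c/8$. ∎

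By (5) and (8), every vertex $v$ of a useful cluster $K$ satisfies
$$|N[v]\cap K'|\ge\left(\tfrac12+\lambda\right)|K|. \tag{9}$$

Call a vertex *active* if $\mathrm{dis}_{\mathcal C}(v)\ge\lambda^5d(v)/2$. The active vertices have volume $O(c)$. If $K$ is useful, the inactive part $X$ of $K'$ has $g(X)\le\sum_{v\in X}\mathrm{dis}_{\mathcal C}(v)\le\lambda^3|K|^2/2$. Hence $K'$ contains at least $\lambda^3|K|/4$ active vertices.

### 5.4 Finding Sets to Move

**Centers:** For every power of two $1\le s\le4\Delta$, let $V_s=\{v:s/4\le d(v)\le s/\lambda^2\}$. Form the $0/1$ matrix whose rows are $V_s$, whose $\nu_s$ columns are the active vertices of $V_s$, and whose entry $(v,z)$ is one if $v\in N[z]$. Then $\sum_s\nu_ss=O(c)$.

Apply Theorem 3.1 with $b=s/\lambda^2$ to get $Z_s$ and $w_s$. We call each $z\in Z_s$ a *center* of scale $s$ and give it weight $\omega_z=w_s/s$. This weight is a power of two in $[\rho^{-3},1]$. A vertex sampled at several scales counts as several centers.

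A useful cluster $K$ has scale $s$ if $s/2<|K|\le s$. In that case $K'\subseteq V_s$ by (5). Put $\beta=\lambda^5/1024$. A center $z$ of the same scale *serves* $K$ if $|N[z]\cap K'|\ge\beta s$. Since $d(z)=O(s)$, a center serves $O(1)$ clusters.

**Lemma 5.4.** Apart from a family with $\sum|K|^2=O(c/\rho)$, every useful cluster is served by centers of total weight at least $\lambda^3/512$.

*Proof.* Write $a_z=|N[z]\cap K'|$. By (9), the active vertices of $K'$ give $\sum_za_z^2\ge\lambda^3s^3/128$. Also $\sum_za_z\le\mathrm{vol}(K')\le s^2/\lambda^2$. If $K'$ is $\zeta$-represented for a sufficiently small constant $\zeta$, then
$$w_s\sum_{z\in Z_s}a_z^2\ge\lambda^3s^3/256\quad\text{and}\quad w_s\sum_{z\in Z_s}a_z\le2s^2/\lambda^2 .$$
Centers with $a_z<\beta s$ contribute at most $\lambda^3s^3/512$ to the first sum. Every other center contributes at most $w_ss^2=\omega_zs^3$. This gives the claimed weight.

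By Lemma 3.2, the clusters that are not represented have $\sum|K|^2=O(\sum_s\nu_ss/\rho)=O(c/\rho)$. ∎

**Regions:** For $X\subseteq V_s$, let
$$F_s(X)=\{v\in V_s:|N[v]\cap X|\ge\lambda\beta s\}.$$
Counting edges gives $|F_s(X)|=O(|X|)$. The *region* of a center $z$ of scale $s$ is $R_z=F_s(F_s(N[z]\cap V_s))$. It has $O(s)$ vertices.

**Lemma 5.5.** If $z$ serves $K$, then $K'\subseteq R_z$.

*Proof.* Let $X=N[z]\cap K'$. By (9),
$$\sum_{v\in K'}|N[v]\cap X|\ge\left(\tfrac12+\lambda\right)|K'||X|.$$
So at least half of the vertices of $K'$ have $|N[v]\cap X|\ge\lambda|X|\ge\lambda\beta s$. These lie in $F_s(N[z]\cap V_s)$. By (9) again, the closed neighborhood of every vertex of $K'$ contains at least $\lambda|K|\ge\lambda\beta s$ of them. ∎

**Overloaded Vertices:** Define $\mathrm{load}(v)=\sum_{z:\,v\in R_z}\omega_z$. Then
$$\sum_v\mathrm{load}(v)\,d(v)=\sum_z\omega_z\,\mathrm{vol}(R_z)=O\Big(\sum_sw_s|Z_s|\,s\Big)=O(c).$$
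Call $v$ *overloaded* if its load exceeds a constant $\Lambda$. These vertices have volume $O(c/\Lambda)$, where the hidden constant does not depend on $\Lambda$.

For a useful cluster $K$, let $K''$ be $K'$ without its overloaded vertices. If $g(K'')<\lambda^3|K|^2/2$, then $K$ has at least $\lambda^3|K|/4$ overloaded vertices. By (5), their volume is at least $\lambda^3|K|^2/8$. Such clusters therefore have $\sum|K|^2=O(c/\Lambda)$.

Fix $\Lambda$ sufficiently large. By Lemmas 5.3 and 5.4, there is a family $\mathcal F$ of useful clusters with $\sum_{K\in\mathcal F}|K|^2\ge\varepsilon c/10$, each of which has $g(K'')\ge\lambda^3s^2/8$ and is served by weight at least $\lambda^3/512$.

**Candidate Sets:** For each center $z$, we maximize $g$ over the sets of non-overloaded vertices of $R_z$, up to an additive $\lambda^3s^2/16$. Lemma 3.3 applies with $r=O(s)$, $\ell=\psi^+$, and off-diagonal entries
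$$M_{uv}=\tfrac12\chi(u,v)\big(1+\mathbf 1[\mathcal C(u)=\mathcal C(v)]\big).$$
Let $X_z$ be the resulting set. We *keep* $z$ if $g(X_z)\ge\lambda^3s^2/16$.

By Lemma 5.5, every center serving a member of $\mathcal F$ is kept. Each center serves $O(1)$ clusters. Writing $s_z$ for the scale of $z$, we conclude that
$$\sum_{z\text{ kept}}\omega_zs_z^2=\Omega(c). \tag{10}$$

### 5.5 Moving Many Sets at Once

**Randomized Process:** Let $\theta$ be a small constant power of two. Select every kept center $z$ at rate $\theta\omega_z$, using a uniform $h\in\mathcal H$. For a selected $z$, let $Y_z$ consist of the vertices of $X_z$ that lie in no other selected set. The sets $Y_z$ are disjoint, and we make each of them a new cluster.

**Pairwise Analysis:** The cost drops by $\sum_z\mathrm{gain}(Y_z)$ plus the sum of $\chi(u,v)$ over pairs that are together in $\mathcal C$ and lie in two different sets $Y_z$. Let $e_z(v)$ count the vertices of $\mathcal C(v)$ that lie in a selected set other than $X_z$. The drop is then at least the sum, over selected $z$, of
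$$H_z=g(Y_z)+\sum_{v\in Y_z}\psi^-(v)-\sum_{v\in X_z}e_z(v).$$

All rates are at least $\theta\rho^{-3}\ge2\rho^{-4}$. Conditioned on selecting $z$, another center $z'$ is thus selected with probability at most $2\theta\omega_{z'}$. Overloaded vertices lie in no candidate set. Hence any given vertex lies in another selected set with conditional probability at most $\xi:=2\theta\Lambda$.

The definition of $\psi$ gives $|\mathcal C(v)|\le2d(v)+\psi^-(v)$. Therefore
$$\mathbb E[H_z\mid z\text{ selected}]\ge g(X_z)-2\xi|X_z|^2-2\xi\,\mathrm{vol}(X_z)+(1-2\xi)\sum_{v\in X_z}\psi^-(v).$$
Both $|X_z|^2$ and $\mathrm{vol}(X_z)$ are $O(s_z^2)$. For sufficiently small $\theta$, the right side is at least $\lambda^3s_z^2/32$. By (10), the expected drop in cost is $\Omega(c)$.

**MPC Algorithm:** There are $O(\nu_s\rho^3/s)$ centers of scale $s$. For each of them, the region and the matrix of its quadratic problem are built from $O(s)$ neighborhoods of size $O(s)$. Lemma 3.3 then takes $\tilde O(s^2\rho^{18})$ space. For any input clustering we have $\sum_s\nu_ss=O(n+m)$, so the total is $\tilde O((n+m)\rho^{21})$.

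Finally, we run the process for every $h\in\mathcal H$, compute the cost of each outcome by aggregation, and keep the cheapest. This also fits in the space bound. Together with Lemma 5.2, this proves Theorem 5.1. ∎

It remains to combine the two parts.

*Proof of Theorem 1.2.* Theorem 4.1 gives a clustering of cost at most $C\cdot\mathrm{OPT}$ for a constant $C$. Apply Theorem 5.1 to it $\lceil\alpha^{-1}\ln C\rceil$ times. The cost never increases, and it shrinks by a factor $1-\alpha$ whenever it exceeds $(2+\varepsilon)\mathrm{OPT}$. The final cost is therefore at most $(2+\varepsilon)\mathrm{OPT}$. We ran constantly many efficient algorithms, and $\rho^{21}=\tilde O(\Delta^\gamma)$, which gives the stated resource bounds. ∎
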